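# On the diameter of hyperbolic random graphs at the phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyperbolic random graphs are a standard geometric model for scale-free networks. Their diameter is $\Theta(\log n)$ for every power-law exponent $\beta>2$ other than $\beta=3$ (Friedrich and Krohmer, 2018; Müller and Staps, 2019). At $\beta=3$ the giant component emerges when the degree parameter $\nu$ passes a critical value $\nu_c$ (Fountoulakis and Müller, 2018). There, a logarithmic upper bound was known only for sufficiently large $\nu$.

We determine the order of the diameter at $\beta=3$ for all $\nu$. It is $\Theta(\log n)$ for $\nu\ne\nu_c$, but $\Theta(\log^3 n)$ at $\nu_c$. Our bounds are uniform in $\nu$ and reveal a critical window of width $1/\log n$. We also show that typical distances at $\nu_c$ have order $\log n\cdot\log\log n$.

## 1 Introduction

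Many large networks combine heavy-tailed degrees, high clustering and short paths. One model produces all three from a single geometric rule.

**Hyperbolic random graphs.** Krioukov et al. [14] place $n$ random nodes in a hyperbolic disk of radius $R=2\log(n/\nu)$ and join two nodes if their distance is at most $R$. A parameter $\alpha>1/2$ governs the radial distribution. The degrees follow a power law with exponent $\beta=2\alpha+1$, and the average degree is proportional to $\nu$ [11]. The model has been fitted to the internet with good results [6]. The case $\beta=3$ is the one in which the nodes are uniform in the disk. Its average degree tends to $8\nu/\pi$.

**Known properties.** There is a giant component for $\beta<3$ and none for $\beta>3$ [5]. For $\beta=3$, Fountoulakis and Müller [9] proved that the fraction of nodes in the largest component converges to a constant, and that all other components are sublinear. They also found a value $\nu_c\in(0,\infty)$ such that this constant is zero for $\nu<\nu_c$ and positive for $\nu>\nu_c$.

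**Diameter.** As in [4, 17], the diameter is the largest distance between two nodes of the same component. For $2<\beta<3$, Kiwi and Mitsche [12] gave a polylogarithmic upper bound. Friedrich and Krohmer [10] improved it to $O((\log n)^{2/(3-\beta)})$, proved the lower bound $\Omega(\log n)$, and named the transition at $\beta=3$ as a subject for further study. Their journal version also treats $\beta>3$. Müller and Staps [17] obtained the tight bound $O(\log n)$ for $2<\beta<3$, and for $\beta=3$ with sufficiently large $\nu$. Benjert et al. [4] extended this to higher dimensions, with the same restriction at $\beta=3$. Both proofs use Peierls arguments, which at $\beta=3$ need a high density of nodes.

| Model | Diameter | Typical distance in the giant |
|---|---|---|
| Preferential attachment, $\beta=3$ | $\Theta(\log n/\log\log n)$ [7] | $\Theta(\log n/\log\log n)$ [7] |
| Hyperbolic, $2<\beta<3$ | $\Theta(\log n)$ [10, 17] | $\Theta(\log\log n)$ [1] |
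| Hyperbolic, $\beta>3$ | $\Theta(\log n)$ [10] | no giant |
| Hyperbolic, $\beta=3$, $\nu<\nu_c$ | $\Theta(\log n)$ | no giant |
| Hyperbolic, $\beta=3$, $\nu=\nu_c$ | $\Theta(\log^3 n)$ | $\Theta(\log n\log\log n)$ |
| Hyperbolic, $\beta=3$, $\nu>\nu_c$ | $\Theta(\log n)$ | $\Theta(\log n)$ |

*Table 1. Distances at constant average degree. The bounds in the last three rows are proved here.*

**Our contribution.** Let $\nu=\nu(n)$ vary in a compact subset of $(0,\infty)$, and put
$$\xi:=2+\min\{\log n,\ |\nu-\nu_c|^{-1}\}.$$

**Theorem 1.** *Let $\beta=3$. With probability $1-o(1)$, the hyperbolic random graph has diameter $\Theta(\xi^2\log n)$. In particular, the diameter is $\Theta(\log n)$ for fixed $\nu\neq\nu_c$, and $\Theta(\log^3n)$ for $\nu=\nu_c+O(1/\log n)$.*

Together with [10, 17], this settles the order of the diameter for all fixed $\beta>2$ and $\nu>0$: it is logarithmic except at the single point $(3,\nu_c)$. Sections 4 and 5 contain the proof. Section 6 treats typical distances.

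**Theorem 2.** *Let $\beta=3$ and $\nu\ge\nu_c$, and let $u,v$ be uniformly random nodes. For every $\eta>0$ there is a $K$ such that, for large $n$,*
$$\Pr\big[K^{-1}\log n\log\xi\le d(u,v)\le K\log n\log\xi\ \big|\ d(u,v)<\infty\big]\ge1-\eta .$$

The following heuristic guides the proofs. Regard the edges as random arcs that cover a circle, as in the problems of Mandelbrot [16] and Shepp [19], except that our arcs are dependent. At $\nu_c$, the dyadic intervals that no edge jumps over resemble a critical branching process with $\log n$ generations. A path has to walk around its trees. A critical tree of height about $t$ has size $t^2k$ with probability roughly $e^{-\Theta(k)}$. Polynomially many trials allow $k\approx\log n$, which gives $\log^3n$.

We borrow several ideas. The half-plane picture, left-to-right exploration and the fact that crossing edges are linked appear in [9]. Locating a threshold as the point where a decay exponent equals $1$ follows Benjamini et al. [3]. Lemma 6 plays the role of the tree-graph bounds of [2], and Lemma 9(c) is in the spirit of the one-arm recursion in [13].

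## 2 Notation and Preliminaries

From now on $\beta=3$. Put $\lambda:=\nu/\pi$ and $m:=\nu/n=e^{-R/2}$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on the range of $\nu$ and on constants named in the hypotheses. We write $\asymp$ for equality up to such constants, and a.a.s. for probability $1-o(1)$.

In the *circle model* there are $n$ independent nodes $(\varphi,h)$. The angle $\varphi$ is uniform on $\mathbb R/\pi\mathbb Z$. The *height* $h$ is independent of it, with $\Pr[h>y]=m/y$ for $y\ge m$. Two nodes are adjacent if $\sin^2(\varphi-\varphi')\le hh'$.

**Lemma 3.** *The hyperbolic random graph and the circle model can be coupled so that they are a.a.s. equal.*

*Proof.* Map the point with polar coordinates $(r,\vartheta)$ to $\varphi=\vartheta/2$ and $h=m(\cosh R-1)/(\cosh r-1)$. This gives the correct distribution. A.a.s. all heights are at most $\log n$, and we consider only such nodes. By the hyperbolic law of cosines, two nodes are adjacent if and only if
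$$\sin^2(\varphi-\varphi')\le\frac{\cosh R-\cosh(r-r')}{2\sinh r\sinh r'}=hh'\big(1+O(m\max\{h,h'\})\big).$$
Among pairs with $hh'\le1/4$, the expected number on which the two rules disagree is
$$O\big(n^2m\,\mathbb E[h^{3/2};h\le\log n]\,\mathbb E[h^{1/2}]\big)=O(\sqrt{m\log n}).$$
The expected number of other pairs is $O(\log^2n)$, and each disagrees with probability $O(\sqrt{m\log n})$. ∎

We work in the circle model from here on. Identify a node with the vector $\pm h^{-1/2}(\sin\varphi,\cos\varphi)$. Then $z$ and $z'$ are adjacent if and only if $[zz']:=|\det(z,z')|\le1$. (Up to normalization, $[zz']$ is Penner's lambda length [18].)

Two edges *meet* if they share an endpoint or their endpoints alternate around the circle. If both endpoints of an edge lie in a given arc, the *span* of the edge is the closed subarc between them.

**Lemma 4.** *(a) Two edges that meet have endpoints at graph distance at most $1$.*

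*(b) Let $v_0,\dots,v_r$ be a shortest path, and let $A$ be an arc containing neither $v_0$ nor $v_r$. For any edge within $A$, the indices of the path nodes in its span differ by at most $3$.*

*Proof.* If the edges $ab$ and $a'b'$ alternate, Ptolemy's identity gives $[aa'][bb']+[ab'][a'b]=[ab][a'b']\le1$. This proves (a). For (b), let $i$ and $j$ be the first and last index in the span. Both $v_{i-1}v_i$ and $v_jv_{j+1}$ meet the edge, so $j-i\le3$ by (a). ∎

**The Poisson Point Process.** In the Poisson version of the circle model, the nodes have intensity $\lambda\,d\varphi\,dh/h^2$ on $\{h\ge m\}$. In terms of vectors, this is a multiple of area.

A *chart* applies a linear map of determinant $\pm1$ and writes the resulting vectors as $\pm h^{-1/2}(x,1)$. In every chart the intensity is $\lambda\,dx\,dh/h^2$, and adjacency means
$$(x-x')^2\le hh'. \tag{1}$$
The original constraint $h\geq m$ becomes $h\ge f(x)$ for a function $f$, the *floor*. For example, the chart *centered at* $\varphi_0$ has $x=\tan(\varphi-\varphi_0)$, multiplies heights by $1+x^2$, and has floor $m(1+x^2)$.

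Let $\Pi$ be the graph defined by (1) on the Poisson process of intensity $\lambda\,dx\,dh/h^2$ on all of $\mathbb R\times(0,\infty)$. It is invariant under translation, reflection and scaling. Its restriction to $\{h\ge f(x)\}$ is $\Pi_f$. We use the Mecke formula and the Harris–FKG inequality, which says that decreasing events are positively correlated, as are increasing events [15].

A *window* is an interval to which we restrict the graph. An edge with endpoints at $x<x'$ *jumps* a set $B$ if $B\subseteq(x,x')$. The following terms refer to the edges within the current window.

- A set is *free* if no edge jumps it.
- A set is *covered* if it lies in the union of the spans.
- A *tile* is a closed dyadic interval. A tile $J$ is *open* if $9J$ is free.

Here $aJ$ is the concentric interval of length $a|J|$. Free tiles are open. Moreover, every free closed interval $B$ contains an open tile of length at least $|B|/4$, namely a largest tile in $B$.

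## 3 Free Intervals

### 3.1 The Cut Exponent

**Lemma 5.** *There is a $\gamma=\gamma(\lambda)\in(0,\infty)$ with the following properties.*

*(a) For $0<a\le b$, the probability that $\Pi$ has no edge between $[-b,-a]$ and $[a,b]$ is $\asymp(a/b)^\gamma$. The same holds for $\Pi_f$ if $f=O(a)$.*

*(b) For $g,\delta>0$, the probability that $\Pi$ has no edge between $[-g,0]$ and $[\delta,\infty)$ is at least $c(\delta/(g+\delta))^\gamma$.*

*(c) For $a\ge1$ we have $a\gamma(\lambda)\le\gamma(a\lambda)\le a^2\gamma(\lambda)$.*

*Proof.* The regions $\{0\le x\le1,\ h\ge1\}$ and $\{x\le-1,\ h\ge x^2\}$ each have measure $\lambda$. If both are empty, no edge joins $[0,1]$ to $(-\infty,-1]$. Hence
$$\Pr[\text{no edge between }[0,1]\text{ and }(-\infty,-1]]\ge e^{-2\lambda}. \tag{2}$$

Let $\Psi(t)$ be the probability in (a) for $a=1$ and $b=e^t$. Split both intervals at distance $e^s$ from the origin. We get
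$$e^{-4\lambda}\Psi(s)\Psi(t)\le\Psi(s+t)\le\Psi(s)\Psi(t).$$
The upper bound is independence. The lower bound is FKG, with (2) applied to each inner part and the opposite outer part. By (2) we also have $\Psi(t)>0$ for $t\le\log3$, and clearly $\Psi(t)<1$ for $t>0$. Fekete's lemma yields $\gamma\in(0,\infty)$ with $e^{-\gamma t}\le\Psi(t)\le e^{4\lambda-\gamma t}$.

Now let $a=1$ and $f\le K$. If an edge between the two sides has an endpoint below the floor, its other endpoint lies in $\{|x|\ge1,\ h\ge x^2/K\}$. This region has measure $2\lambda K$. By FKG, the probability for $\Pi_f$ is at most $e^{2\lambda K}$ times that for $\Pi$. This proves (a).

For (b), exclude edges from $[-g,0]$ to $[\delta,\delta+g]$ by (a), exclude edges from $[-g,0]$ to $[g,\infty)$ by (2), and use FKG.

For (c), allow intensities $\lambda_1,\lambda_2$ on the two sides. Then $\Psi=\mathbb E\,e^{-\lambda_2M}$, where $M$ is the $dx\,dh/h^2$-measure of the set of points on the right that are adjacent to some node on the left. By Jensen's inequality, multiplying $\lambda_2$ by $a$ leaves a probability of at least $\Psi^a$. Doing this on both sides gives the upper bound.

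For the lower bound we use Finner's inequality [8]: if events $E_i$ are determined by independent variables, each of which is used by at most $q$ events, then $\Pr[\bigcap E_i]\le\prod\Pr[E_i]^{1/q}$. Let $a=p/q$. Superpose $p$ independent processes of intensity $\lambda/q$, and apply the inequality to the $p$ cyclically consecutive groups of $q$ processes. This gives $\Psi_{a\lambda}\le\Psi_\lambda^{a}$. Monotonicity extends the bound to real $a$. ∎

By (c), exactly one value of $\nu$ has $\gamma=1$. For now we *define* $\nu_c$ to be this value. At the end of Section 6 we check that it is the threshold of [9]. Part (c) also gives $|\gamma-1|\asymp|\nu-\nu_c|$, so
$$\varepsilon:=\max\{|\gamma-1|,\ 1/\log n\}\asymp1/\xi .$$

### 3.2 Many Tiles at Once

Fix $p<q$ and $k\ge1$. A *$k$-tuple* in $[p,q]$ is a sequence $J_1,\dots,J_k$ of non-overlapping tiles in $[p,q]$, ordered from left to right, at distance at least $4^{-k}(q-p)$ from $p$ and $q$. Let $J_i$ have center $x_i$ and radius $\rho_i$. Put $x_0=p$, $x_{k+1}=q$ and
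$$g_i:=x_{i+1}-x_i\quad(0\le i\le k),\qquad V:=\sum_{i=1}^k\log(g_i/\rho_i).$$
Note that $\rho_i\le\min\{g_{i-1},g_i\}$.

**Lemma 6.** *Suppose that the window contains $[p,q]$ and the floor is $O(\min_i\rho_i)$. Then all tiles of the tuple are open with probability at most $C^ke^{-\gamma V}$.*

*Proof.* For $1\le i\le j\le k$ put $w_{ij}=\max\{x_j-x_i,\rho_i\}$ and $G_{ij}=\min\{g_{i-1},g_j\}$. Call $[i,j]$ a *cluster* if $w_{ij}<G_{ij}$. Two clusters cannot satisfy $i<i'\le j<j'$, since this would give $g_{i'-1}\le w_{ij}<g_j\le w_{i'j'}<g_{i'-1}$. So clusters are nested or disjoint, and there are fewer than $2k$ of them.

Assign to each cluster the two possibly empty intervals
$$(x_i-G_{ij}/2,\ x_i-9w_{ij})\quad\text{and}\quad(x_j+9w_{ij},\ x_j+G_{ij}/2).$$
All these intervals are disjoint. Indeed, each lies in one half of a gap between consecutive centers, and $G_{ij}\le w_{ij'}$ for $j'>j$, while $G_{ij}\le w_{i'j}$ for $i'<i$. An edge between the two intervals of a cluster jumps $9J_i$. By independence and Lemma 5(a), the probability in question is at most $C^k\prod(w_{ij}/G_{ij})^\gamma$, where the product is over clusters. We have
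$$\sum_{\text{clusters}}\log\frac{G_{ij}}{w_{ij}}=\int_0^\infty\#\{[i,j]:w_{ij}\le r<G_{ij}\}\,\frac{dr}r .$$

Fix $r$. Consecutive gaps of length greater than $r$ enclose $(\#\{l:g_l>r\}-1)^+$ index intervals, all with $G_{ij}>r$. If one of them has $w_{ij}>r$, then either it is a singleton with $\rho_i>r$, or its inner gaps, each at most $r$, sum to more than $r$. So the count in the integral is at least
$$(\#\{l:g_l>r\}-1)^+-\#\{i:\rho_i>r\}-\sum_{l:\,g_l\le r}g_l/r .$$
Integrating this against $dr/r$ gives $V+\log(g_0/\max_lg_l)-(k+1)\ge V-Ck$. ∎

**Lemma 7.** *For $0<\tau=O(1)$, the sum of $e^{-(1+\tau)V}$ over all $k$-tuples is at most $C^k\tau^{-(2k-1)}$.*

*Proof.* Consider the nonnegative integers $a_i=\lfloor\log(g_{i-1}/\rho_i)\rfloor$ and $a_i'=\lfloor\log(g_i/\rho_i)\rfloor$. Since $|\log(g_0/g_k)|=O(k)$, both $\sum a_i$ and $\sum a'_i$ equal $V+O(k)$.

Fix these integers, and fix $\lfloor\log g_0\rfloor$, which has $O(k)$ possible values. Choose the tiles from left to right. There are $O(1)$ choices for $\rho_i$ and then $O(e^{a_i})$ choices for $x_i$. Hence these tuples contribute at most $C^k\exp(-\frac\tau2\sum_i(a_i+a_i'))$. The other $2k-1$ integers leave $O(k)$ values for $a_k'$, and summing over each of them gives a factor $O(1/\tau)$. ∎

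### 3.3 Independent Scales

*Scale $j$* is the set $\{2^j\le|x|\le2^{j+1}\}$. A node has *level* $\log_2|x|$ and *weight* $h/|x|$. An edge *touches* scale $j$ if the interval between the levels of its endpoints intersects $[j,j+1]$.

**Lemma 8.** *There are constants $K,D\ge1$ such that the following holds in $\Pi$, where nodes of weight above $K$ are called tall. Adjacent non-tall nodes differ in level by at most $D$. Among any $s$ consecutive scales, with probability at least $1-e^{-cs}$, one can select at least $cs$ scales as a function of the tall nodes, so that their indices differ by more than $2D+1$ and no edge with a tall endpoint touches any of them.*

*Proof.* Level $y$ and weight $w$ form a Poisson process of intensity $2\lambda\log2\cdot dy\,dw/w^2$. By (1), the levels of adjacent nodes with weights at most $w$ differ by at most $F(w):=\log_2(2+w^2)$. Put $D=F(K)$.

Say that a tall node $(y,w)$ *spoils* scale $j$ if $[j,j+1]$ is within distance $F(w)$ of $y$. An edge with a tall endpoint touches only spoiled scales. Let $N$ be the number of spoiled scales among the given $s$. The exponential formula for Poisson processes gives
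$$\log\mathbb E\,e^{N/10}\le2\lambda\int_K^\infty(s+2F(w))\,e^{(2F(w)+2)/10}\,\frac{dw}{w^2}.$$
Since $e^{F(w)/5}=O(w^{0.6})$, this is at most $s/40$ for large $K$. Thus $\Pr[N\ge s/2]\le e^{-s/40}$. If $N<s/2$, select greedily among the unspoiled scales. ∎

For $\delta\ge0$, let $\theta(\delta)$ be the probability that some interval $[x,x+\delta]$ with $x\in[1,2]$ is free in $\Pi$, in the window $(0,\infty)$. This is nondecreasing in $\delta$. Define $\bar\theta(\delta)$ in the same way with the window $[1/2,5/2]$. Excluding edges from $(0,1/2]$ to $[1,\infty)$ and from $(0,2]$ to $[5/2,\infty)$, we obtain from Lemma 5(b) and FKG that
$$\bar\theta(\delta)\le C\theta(\delta). \tag{3}$$
By Lemma 5(a) and the Mecke formula, almost surely no position of a node of $\Pi$ is free. So in $\Pi$ the free points are exactly the uncovered points.

**Lemma 9.** *(a) For $0<r\le r'$, the probability that no interval $[x,x+\delta]$ with $x\in[r,r']$ is free in the window $(0,\infty)$ is at most $C(r/r')^{c\theta(\delta/r')}$.*

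*(b) If $\gamma<1$, then $\theta(0)\ge c(1-\gamma)$.*

*(c) If $t>0$ and $(1-\gamma)t$ is bounded above by a constant, then $\theta(2^{-t})\le C/t$.*

*Proof.* (a) Apply Lemma 8 to the scales between $r$ and $r'$, and condition on the tall nodes. For a selected scale $j$, consider the event that some $[x,x+\delta]$ with $x\in[2^j,2^{j+1}]$ is free in the graph of non-tall nodes. These events are independent, and each has probability at least $\theta(\delta2^{-j})\ge\theta(\delta/r')$. Each produces an interval that is free in $\Pi$. Hence, with $s=\log_2(r'/r)-O(1)$, the probability is at most $e^{-cs}+e^{-cs\theta(\delta/r')}$.

(b) Let $Z$ count the free tiles of length $\delta$ in $[1,2]$. Lemma 5(b) gives $\mathbb EZ\ge c\delta^{\gamma-1}$. Lemma 6 with $[p,q]=[0,3]$ gives
$$\mathbb EZ^2\le C\delta^{\gamma-1}\sum_{i\le1/\delta}i^{-\gamma}\le C\delta^{2\gamma-2}/(1-\gamma).$$
Therefore $\Pr[Z>0]\ge c(1-\gamma)$. The parent of a free tile is free, so these events decrease as $\delta\to0$. On their intersection there is a nested sequence of free tiles, and its limit point is free.

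(c) Let $t$ be a positive integer and $\delta=2^{-t}$. For a tile $J=[y,y+\delta]\subseteq[1,2]$, let $E_J$ be the decreasing event that some $[x,x+\delta^2]$ with $x\in J$ is free. Treating the nodes inside and outside $2J$ separately gives $\Pr[E_J]\le C\delta^\gamma\bar\theta(\delta)$.

Suppose $J$ is the rightmost tile for which $E_J$ holds, and write $2-y=i\delta$. If $i\ge2$, every $[x,x+\delta^2]$ with $x\in[y+\delta,2]$ is jumped. The jumping edge lies in $(y,\infty)$, since otherwise it would also jump the free interval that starts in $J$. The existence of all these edges within $(y,\infty)$ is an increasing event. By (a), it has probability at most $Ci^{-c\theta(\delta^2)}$, where we may take $c\le1/2$. By FKG and (3),
$$\theta(\delta^2)\le C\delta^\gamma\theta(\delta)\sum_{i\le1/\delta}i^{-c\theta(\delta^2)}\le C\delta^{\gamma-1}\theta(\delta)\,\delta^{c\theta(\delta^2)}.$$
Here $\delta^{\gamma-1}=O(1)$. With $a(t):=t\theta(2^{-t})$ we get $a(2t)\le Ca(t)2^{-ca(2t)/2}$, and thus $a(2t)\le\max\{a(t),C\}$. So $a$ is bounded along powers of two, and monotonicity of $\theta$ gives the claim. ∎

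## 4 Upper Bound

We first bound the cost of crossing one interval. Then we split a shortest path into $O(\log n)$ such crossings.

### 4.1 Crossing an Interval

Consider $\Pi_f$ in a window of length at most $1$ on which $m\le f\le2m$. A *block* is a free closed interval of length at least $m$.

The *greedy walk* starts at a point $b_0$. Let $b_{i+1}$ be the largest position of a node adjacent to some node at a position $\le b_i$. If no such position exceeds $b_i$, put $b_{i+1}=b_i$. Let $b_\infty$ be the final position. The walk has two basic properties.

- **(G1)** If $[b_0,q]$ is covered, then $b_\infty\ge q$. Every free interval in $[b_0,b_\infty]$ contains some $b_i$.
- **(G2)** If $i\ge2$ and $b_{i+1}>b_i$, then $B_i:=[b_{i-1},b_{i+1}]$ is a block. Its length exceeds $m$ because the nodes at its two ends are not adjacent.

Let $\mathcal F_i$ be generated by $b_0,\dots,b_i$ and the nodes at positions $\le b_i$. Below $\nu_c$, the walk rarely travels much further than its current step length.

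**Lemma 10.** *Let $\gamma<1$, $i\ge2$ and $r\geq 0$. Then*
$$\Pr\big[b_{i+1}>b_i\text{ and }b_\infty-b_{i-1}>e^r|B_i|\ \big|\ \mathcal F_i\big]\le Ce^{-c(1-\gamma)r}.$$

*Proof.* We may assume that $b_i>b_{i-1}$ and that $r$ is large. Let $\psi_i(x)$ be the minimum of $(x-x')^2/h'$ over the nodes $(x',h')$ with $x'\le b_i$. Given $\mathcal F_i$, the nodes to the right of $b_i$ form a Poisson process with the original intensity on $\{f(x)\le h<\psi_{i-1}(x)\}$. This follows by induction, since finding the rightmost node of a region reveals only that node and the absence of nodes to its right in that region.

Let $\chi(x)$ be the same minimum, taken over $b_{i-1}<x'\le b_i$. The node $z$ at $b_{i+1}$ is the rightmost remaining node with $h\ge\chi(x)$. Put $\Lambda=e^{r/4}$. We first show that
$$\Pr[z\text{ exists and }h_z>\Lambda|B_i|\mid\mathcal F_i]\le C\Lambda^{-1/2}. \tag{4}$$

Write $y=x-b_{i-1}$. For $x\ge b_i$, the ratio $\chi/y^2$ starts at $0$ and increases. So $\chi=y$ holds at exactly one value $y_*$. We have $\chi<y$ before it and $\chi\ge y^2/y_*$ after it.

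If $z$ violates the bound and has $y\ge y_*$, then $h_z\ge\max\{y^2/y_*,\Lambda y\}\ge\sqrt{\Lambda y^3/y_*}$. This region has measure at most $2\lambda\Lambda^{-1/2}$. If $z$ has $y<y_*$, condition on its position. Its height has density proportional to $h^{-2}$ on an interval whose lower end is $\max\{\chi,f\}\le2y$, by (G2). So it exceeds $\Lambda y$ with probability at most $2/\Lambda$. This proves (4).

Now condition also on $z$, with $h_z\le\Lambda|B_i|$, and move $b_i$ to the origin. The other nodes to the right of the origin can be coupled to lie in a copy of $\Pi$. With probability at least $1-\lambda/\Lambda$, the node $z$ has no neighbor beyond $2\Lambda^2|B_i|$. All later edges of the walk start to the right of the origin. So if the event of the lemma also holds, the copy of $\Pi$ covers $[3\Lambda^2|B_i|,\ (e^r-1)|B_i|]$ in the window $(0,\infty)$. By Lemma 9(a) and (b), this has probability at most $Ce^{-c(1-\gamma)r}$. ∎

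**Lemma 11.** *Let $[p,q]$ lie in the window, let $k\ge1$, and let $\delta\ge4^{-k}(q-p)$. The probability that $[p,q]$ is covered and $[p+\delta,q-\delta]$ contains more than $C\xi^2k$ disjoint blocks is at most $2e^{-k}$.*

*Proof.* Put $\sigma=1+\varepsilon-\gamma\in[0,2\varepsilon]$. Let $X$ be the sum of $e^{-\sigma V}$ over all $k$-tuples of open tiles of length at least $m/4$. Lemmas 6 and 7 give
$$\mathbb EX\le(C/\varepsilon^2)^k. \tag{5}$$

Let $N=\lceil C_0k/\varepsilon^2\rceil$ for a large constant $C_0$, and start the greedy walk at $p+\delta$. Suppose that $[p,q]$ is covered and there are $2N+2$ disjoint blocks. By (G1) we have $b_0<\dots<b_{2N+1}\le q-\delta$. In each of $B_2,B_4,\dots,B_{2N}$ choose an open tile of at least a quarter of its length. This gives $\binom Nk$ tuples. We claim that, outside an event of probability $e^{-k}$, at least half of them satisfy $\sigma V\le Ck$, with $C$ independent of $C_0$.

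If $\varepsilon=\gamma-1$, then $\sigma=0$. If $\varepsilon=1/\log n$, then every tuple has $V=O(k\log n)$. It remains to treat $\varepsilon=1-\gamma$. Fix even indices $2\le i_1<\dots<i_k$, put $i_{k+1}=\infty$, and define
$$U_j:=\log\frac{b_{i_{j+1}+1}-b_{i_j-1}}{|B_{i_j}|},$$
with $U_j:=0$ if $b_{i_j+1}=b_{i_j}$. The corresponding tuple has $V\le k\log8+\sum_jU_j$.

Lemma 10 gives $\mathbb E[e^{2c\varepsilon U_j}\mid\mathcal F_{i_j}]\le C$ for small $c$, and $U_j$ is $\mathcal F_{i_{j+2}}$-measurable for $j\le k-2$. Treating odd and even $j$ separately and applying Cauchy–Schwarz, we get $\mathbb E\exp(c\varepsilon\sum_jU_j)\le C^k$. So, for a suitable $C_1$, the expected fraction of index sets with $\varepsilon\sum_jU_j>C_1k$ is at most $e^{-k}/2$. Markov's inequality proves the claim.

When half of the tuples satisfy $\sigma V\le Ck$, we have $X\ge\frac12(N/k)^ke^{-Ck}$. By (5), this has probability at most $e^{-k}$ for large $C_0$. ∎

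Next we let the ends of the interval be random. Let $I$ be an interval of length $\ell$ such that $2I$ lies in the window. A *$k$-anchor* is an endpoint of $I$, or the position of a node in $I$ of height at least $e^{-k}\ell$. Let $Y_I(k)$ be the largest number of disjoint blocks in a covered interval whose ends are $k$-anchors. This is nondecreasing in $k$.

**Lemma 12.** *For all integers $k\ge1$ we have $\Pr[Y_I(k)>C\xi^2k]\le Ce^{-k}$.*

*Proof.* Put $\delta=\ell e^{-2k/\gamma}/8$. If $\delta\ge m$, then Lemma 5(a) and the Mecke formula show that, with probability at least $1-(2+\lambda e^k)Ce^{-2k}$, the interval $[x-2\delta,x+2\delta]$ is jumped for every $k$-anchor $x$. It then contains no block. If $\delta<m$, such an interval contains at most four disjoint blocks.

There are $e^{O(k)}$ intervals in $I$ with ends in $\delta\mathbb Z$. Apply Lemma 11 to all of them, with a large constant multiple of $k$ in place of $k$. Given a covered interval $[p,q]$ between anchors, round its ends inward to $\delta\mathbb Z$. This shows that $[p+2\delta,q-2\delta]$ contains $O(\xi^2k)$ disjoint blocks. By the first paragraph, any family of disjoint blocks in $[p,q]$ has only $O(1)$ further members. ∎

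### 4.2 Decomposing a Shortest Path

We return to the circle, and consider half-open dyadic arcs with lengths $\pi2^{-j}\in[m,\pi/16]$. For nodes $u,v$, let $\mathcal W(u,v)$ consist of the maximal such arcs $I$ for which $5I$ contains neither $u$ nor $v$.

For $I\in\mathcal W(u,v)$, the distance from $3I$ to $\{u,v\}$ is between $|I|$ and $C|I|$. Hence the family has $O(\log n)$ members, and each arc $3I$ intersects $O(1)$ of the others. We define $Y_I$ in the chart centered at the midpoint of $I$, with the image of $3I$ as window. The assumptions of Section 4.1 hold there.

**Lemma 13.** *If $u$ and $v$ are in the same component, there are integers $k_I\ge1$ with*
$$\sum_{I\in\mathcal W(u,v)}k_I=O(\log n)\qquad\text{and}\qquad d(u,v)\le C\log n+C\sum_{I\in\mathcal W(u,v)}Y_I(k_I).$$

*Proof.* Fix a shortest path from $u$ to $v$. It has at most two nodes in any clique. The nodes outside the arcs of $\mathcal W(u,v)$ lie within angle $O(m)$ of $u$ or $v$, so they form $O(1)$ cliques.

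An *exit edge* of $I$ is a path edge $ab$ with $a\in I$ and $b\notin3I$. We call $a$ an *exit node*.

*Each arc has $O(1)$ exit edges.* For an arc $I$ of length $\ell$ and a node $z$ at angle $\omega\in[-\pi/2,\pi/2]$ from its midpoint, put
$$\|z\|_I^2:=\frac{\ell\cos^2\omega+\ell^{-1}\sin^2\omega}{h_z}\asymp\frac{(\ell+|\omega|)^2}{\ell h_z}.$$
This is the squared length of the vector $z$ after a linear map of determinant $1$. Cutting a disk into thin sectors shows that the nodes with $\|z\|_I\le C$ form $O(1)$ cliques. So only $O(1)$ path nodes are of this kind. For an exit edge, $\ell+|\omega_b|\le C|\sin(\varphi_a-\varphi_b)|\le C\sqrt{h_ah_b}$. Hence
$$\|a\|_I^2\le C\ell/h_a\qquad\text{and}\qquad\|b\|_I^2\le Ch_a/\ell. \tag{6}$$
One of these two norms is $O(1)$, which proves the assertion.

*Exit nodes are high on average.* For an exit edge put $\kappa=\max\{0,\log(\ell/h_a)\}=O(\log n)$. Call a dyadic arc with length in $[m,\pi/16]$ a *spine arc* if it contains $u$ or $v$. The spine arcs form two chains of length $\Theta(\log n)$. Consecutive arcs of a chain define comparable norms, and $\|\cdot\|_I$ is comparable to the norm of some spine arc. By (6), at least $c\kappa-C$ spine arcs $J$ therefore satisfy $\|b\|_J\le1$.

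Each spine arc has this property for $O(1)$ path nodes $b$, and each $b$ lies on at most two path edges. Double counting shows that the values $\kappa$ of all exit edges sum to $O(\log n)$. Let $k_I$ be $1$ plus the largest $\lceil\kappa\rceil$ among the exit edges of $I$, or $1$ if there are none. Then $\sum k_I=O(\log n)$, and all exit nodes of $I$ are $k_I$-anchors.

*Counting the path nodes in $I$.* The exit nodes divide $I$ into $O(1)$ intervals $[p,q]$ between $k_I$-anchors. Any five path nodes in $I$ span a block. Indeed, the interval they span is free by Lemma 4(b), and it is longer than $m$ because they do not form a clique. So a covered interval $[p,q]$ contains at most $5Y_I(k_I)+4$ path nodes.

Suppose instead that some $y\in[p,q]$ is uncovered, and take a path node in $(p,y)$. Follow the path in both directions until it leaves $(p,y)$. The two leaving edges lie within $3I$ and their spans avoid $y$, so both spans contain $p$. If two spans share a point, one contains an endpoint of the other. By Lemma 4(b), all path edges within $3I$ whose spans contain $p$ thus belong to one subpath of bounded length. Our node lies on this subpath. The same argument applies to $(y,q)$, so $[p,q]$ contains $O(1)$ path nodes. ∎

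*Proof of the upper bound in Theorem 1.* Work in the Poisson model. Let $K_I$ be the largest $k$ for which the event of Lemma 12 occurs, or $0$ if there is none. Then $\mathbb Ee^{K_I/2}\le C$, and $Y_I(k)\le C\xi^2(k+K_I)$ for all $k\ge1$.

The family $\mathcal W(u,v)$ is determined by the smallest dyadic arcs containing $u$ and $v$, so there are $O(n^2)$ possible families. Each splits into $O(1)$ classes with disjoint windows, and within a class the $K_I$ are independent. By a Chernoff bound and a union bound, with probability $1-O(n^{-2})$ every family has $\sum_IK_I=O(\log n)$. Lemma 13 then bounds all finite distances by $O(\xi^2\log n)$.

Conditioning on exactly $n$ nodes multiplies the failure probability by $O(\sqrt n)$. Lemma 3 completes the proof. ∎

## 5 Lower Bound

We need an interval that is covered and still contains many free tiles. These requirements are negatively correlated, so we obtain them from nodes in different ranges of heights.

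Let $L,t\ge1$ be integers with $|\gamma-1|t=O(1)$, and put $\delta=4^{-t}$. Let $M=[0,L]$, and use the window $2M$. Let $\Pi_1$ consist of the nodes of $\Pi$ with height at least $\delta$. A tile $J\subseteq M$ with $|J|\ge\delta$ is *sealed* if it is free in $\Pi_1$ and stays free whichever nodes of height below $\delta$ are added. Let $S$ be the largest number of non-overlapping sealed tiles. Finally, put
$$Q:=\{(x,h):h\ge(L+|x|)^2/(10L)\}.$$
This region has measure $20\lambda$. A point $x\notin2M$ has distance at least $(L+|x|)/5$ from $M$. So by (1), if $Q$ is empty, no edge joins $M$ to the outside of $2M$.

**Lemma 14.** *For integers $k\ge L/2$,*
$$\mathbb E\binom Sk\le C^kt^{2k-1},\qquad\text{and}\qquad\mathbb E\Big[\binom SL\mathbf 1\{Q\text{ is empty}\}\Big]\ge c^Lt^{2L-1}.$$

*Proof.* Take $[p,q]=2M$. By concavity, a $k$-tuple of tiles of length at least $\delta$ has $V\le k\log(4L/(k\delta))=O(kt)$. Hence $e^{-\gamma V}\le C^ke^{-(1+1/t)V}$, and Lemmas 6 and 7 give the first bound.

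For the second bound, call a tile a *fork* if both its halves are sealed. Consider the forest of sealed tiles and their dyadic ancestors in $M$. Its leaves are non-overlapping sealed tiles, and every fork has two children. So there are at most $S$ forks.

Put $y_0=0$, and consider tiles $J_1,\dots,J_L$ with left ends $y_i$ such that
$$2^{-(2t-1)}\le|J_i|\le2^{-t}\qquad\text{and}\qquad2^{-t}\le y_i-y_{i-1}<1 .$$
They lie in $M$ and do not overlap. Let $x_i$ be their centers. Consider the following decreasing events, for all $i$.

1. No edge joins $[y_{i-1},y_i]$ to $[x_i,\infty)$. For $i=1$ we use $[-L/2,y_1]$ in place of $[y_0,y_1]$.
2. No edge joins $[y_i,x_i]$ to $[y_i+|J_i|,\infty)$.
3. For each half $J'$ of $J_i$, no node $(x,h)$ outside $J'$ has $h|J'|>(\operatorname{dist}(x,J')+|J'|)^2$.

Events 1 and 2 make all halves free. Event 3 concerns regions of measure $2\lambda$ and makes the halves sealed. Indeed, if an edge jumps $J'$ and has an endpoint of height below $\delta$, its other endpoint lies in that region and has height above $\delta$.

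By FKG, Lemma 5(b) and $|\gamma-1|t=O(1)$, the probability that $Q$ is empty and all $J_i$ are forks is at least
$$c^L\,|J_1|\prod_{i=2}^L\frac{|J_i|}{y_i-y_{i-1}}.$$
Each tile has $t$ possible lengths. For $i\ge2$, summing over $y_i$ gives a factor of at least $\sum_{l=2}^{2^t}1/l\ge t/2$. Summing over $y_1$ gives at least $1/2$. ∎

**Lemma 15.** *Let $L\ge\max\{t,3\}$. With probability at least $e^{-CL}$, the region $Q$ is empty, $S\ge ct^2L$, and $M$ is covered by edges between nodes of height at least $\delta^3$.*

*Proof.* Let $X=\binom SL\mathbf 1\{Q\text{ is empty}\}$. Since $\binom SL^2\le(2e)^{2L}\big(1+\binom S{2L}\big)$, Lemma 14 gives $\mathbb EX\ge(ct^2)^L$ and $\mathbb EX^2\le(Ct^2)^{2L}$. By the Paley–Zygmund inequality and $\binom SL\le(eS/L)^L$, the first two properties hold with probability at least $e^{-CL}$. Both depend only on $\Pi_1$.

Let $Z$ count the tiles of length $\delta$ in $M$ that are free in $\Pi_1$. In an $L$-tuple of such tiles, the inner gaps are $j_1\delta,\dots,j_{L-1}\delta$ with $\sum j_i\delta\le L$. So Lemma 6 gives
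$$\mathbb E\binom ZL\le C^L\,\frac L\delta\,e^L\Big(\sum_{j\ge1}j^{-\gamma}e^{-j\delta}\Big)^{L-1}\le(Ct)^L .$$
Thus $\Pr[Z\ge KtL]\le(C/K)^L$. For a large constant $K$, the first two properties and $Z<KtL$ hold together with probability at least $e^{-CL}$. Condition on such a $\Pi_1$.

It remains to cover the $Z$ free tiles. We use the independent process $\Pi_2$ of nodes with heights in $[\delta^3,\delta)$. Fix a tile $J$ of length $\delta$. By Lemma 9(c) and (3), with probability at least $1-C/t$ every $[x,x+\delta^2]$ with $x\in J$ is jumped by an edge of $\Pi$ within $2J$. With a larger $C$, this remains true conditionally on the event that $2J$ has no node of height at least $\delta$, which has probability $e^{-2\lambda}$. On that event, both endpoints of an edge longer than $\delta^2$ lie in $\Pi_2$, by (1).

So $\Pi_2$ covers $J$ with probability at least $1-C/t$. This probability is also at least a constant, because it suffices that each sixteenth of $2J$ has a node of height in $[\delta/2,\delta)$. Hence it is at least $e^{-C/t}$. By FKG, $\Pi_2$ covers all $Z$ tiles with probability at least $e^{-CKL}$. ∎

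*Proof of the lower bound in Theorem 1.* The event of Lemma 15 forces a large distance. To see this, take a minimal family of edges that covers $M$. Consecutive edges meet, so by Lemma 4(a) they all lie in one component. This component has a node outside $M$ and a node in every sealed tile. Start from its node in the middle one of $S$ non-overlapping sealed tiles. Until a path leaves $M$, it uses edges within $2M$, and so it cannot jump a sealed tile. Hence the diameter is at least $S/2-1$.

Take $L=\lfloor c_0\log n\rfloor$ and $t=\min\{L,\lceil1/\varepsilon\rceil\}\asymp\xi$. Choose $c_0$ so small that $e^{-CL}\ge n^{-1/20}$ and $\delta^3\ge n^{-1/4}$. Divide the circle into $\lfloor n^{1/10}\rfloor$ equal arcs. For each arc, use the chart centered at its midpoint, scaled by $\sqrt n$. In this chart the arc extends to $|x|\asymp n^{2/5}$. For large $n$, the event of Lemma 15 depends only on nodes whose original height is at least $n^{-4/5}$.

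Consider the Poisson model. The part of $Q$ outside the arc has measure $O(Ln^{-2/5})$, so a.a.s. this part is empty for every arc. The remaining requirements are independent for different arcs, and hold with probability at least $n^{-1/20}$ for each. So a.a.s. the event occurs for some arc.

With exactly $n$ nodes, the number of nodes of height at least $n^{-4/5}$ is binomial with success probability $\nu n^{-1/5}$. Its total variation distance from the Poisson law is at most $\nu n^{-1/5}$, so the conclusion carries over. A.a.s. the diameter is at least $ct^2L-1=\Omega(\xi^2\log n)$. ∎

## 6 Typical Distances

A path between two random nodes can pass each obstacle on either side. Its cost per scale is therefore the minimum of two independent heavy-tailed variables, and this produces the factor $\log\xi$.

Condition on $u$ and $v$. Assume that $|\sin(\varphi_u-\varphi_v)|\ge\eta$ and that both heights are at most $m\log n$. This fails with probability $O(\eta)+o(1)$. Constants may now depend on $\eta$.

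The other nodes can be coupled to lie a.a.s. between two Poisson models with intensities $\lambda(1\pm n^{-1/3})$ and the same floor. By Lemma 5(c), this changes $\gamma$ by $O(n^{-1/3})$, and so does not affect the order of $\varepsilon$.

Use the chart that maps the unit vectors of $u$ and $v$ to equally long vectors on the axes, placing $u$ at $0$ and $v$ at $\infty$. Its floor is $\asymp m(1+x^2)$. With $\zeta=|\sin(\varphi_u-\varphi_v)|$,
$$(x,h)\sim u\iff h\ge\zeta x^2/h_u,\qquad(x,h)\sim v\iff h\ge\zeta/h_v. \tag{7}$$
Write $I_j^\pm=\pm[2^j,2^{j+1}]$, always with the window $2I_j^\pm$.

**Lemma 16.** *Let $\nu\ge\nu_c$. Then $\Pr[d(u,v)<\infty]\ge c$ for large $n$, and*
$$\Pr[K\log n\log\xi<d(u,v)<\infty]\le C/K+o(1).$$

*Proof.* All auxiliary objects refer to the smaller Poisson model. Let $H_0$ be a large constant and $H=\lfloor\log_2n\rfloor-H_0$. We consider scales $|j|\le H$ and put $H_j=\lfloor\log_2n\rfloor-|j|$. On $2I_j^\pm$ the floor is $\asymp2^{j-H_j}$. We define blocks there with the minimum of the floor in place of $m$. Let $T_j^\pm$ be one plus the largest number of disjoint blocks in $I_j^\pm$. Let $F_j^\pm$ be the event that $I_j^\pm$ is not covered.

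*One scale.* We claim that
$$\Pr[F_j^\pm]\le C/H_j,\qquad\mathbb ET_j^\pm\le C\min\{H_j,\xi\},\qquad\Pr[T_j^\pm>s]\le C\min\{s^{-1/2},\xi/s\}. \tag{8}$$
Rescale the interval to $[1,2]$. By Lemma 6, the expected number of open tiles of length $2^{-i}$ is $O(2^{(1-\gamma)i})$ for $i\le H_j+O(1)$. Summing over $i$ gives the second bound.

Let $1\le t\le H_j$. An edge longer than $2^{-t/3}$ with an endpoint below the floor requires a node of height at least $c2^{t/3}$ in the window. So by Lemma 9(c) and (3), with probability at least $1-C/t$ no interval $[x,x+2^{-t/3}]$ with $x\in[1,2]$ is free. In that case $[1,2]$ is covered and all blocks are longer than $2^{-t/3}$. Taking $t=H_j$ gives the first bound. Markov's inequality gives $\Pr[T_j^\pm>s]\le C/t+Ct/s$. The third bound follows by taking $t=\sqrt s$ if $\sqrt s\le H_j$, and by using the second bound.

*Bridges.* Call scale $j$ a *bridge* if both $I_j^-$ and $I_j^+$ contain a node of height at least $2^{j+2}$. Two such nodes are adjacent, and we fix one such edge $e_j$. Scales are bridges independently, with probability at least $c$. Call a pair $(i,j)$ *close* if no bridge lies strictly between $i$ and $j$. Put
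$$W_{ij}:=\min\{T_i^-,T_j^+\}+T_i^-\mathbf 1_{F_j^+}+T_j^+\mathbf 1_{F_i^-}.$$
The two sides are independent and $|H_i-H_j|\le|i-j|$. So (8) gives
$$\mathbb EW_{ij}\le C\sum_{s\ge1}\min\{1/s,\ \xi^2/s^2\}+C(1+|i-j|)\le C(\log\xi+|i-j|).$$
The variable $W_{ij}$ depends only on the scales within distance $1$ of $i$ or $j$. Given these scales, the pair is close with probability at most $Ce^{-c|i-j|}$.

Let $a<b$ be consecutive bridges, and put $T^\pm=\sum_{j=a}^bT_j^\pm$. Suppose that $I_a^+,\dots,I_b^+$ are all covered. By (G2), the greedy walks cover them with $O(T^+)$ edges. Take a minimal subfamily that covers the interval between the positive endpoints of $e_a$ and $e_b$. It is a chain of meeting edges that meets both $e_a$ and $e_b$. So $e_a$ and $e_b$ are at graph distance $O(T^+)$. The same holds on the negative side.

*The distance.* Suppose there is a path from $u$ to $v$, and take a shortest one. By Lemma 4(b), it has at most $5T_j^\pm$ nodes in $I_j^\pm$. Hence it has $O(T^++T^-)$ nodes positioned between $e_a$ and $e_b$.

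These nodes come after the first path edge that meets $e_a$ and before the last path edge that meets $e_b$. So there are only $O(T^+)$ of them if the positive side is covered, and only $O(T^-)$ if the negative side is covered. Since $\min\{T^-,T^+\}\le\sum_{i,j}\min\{T_i^-,T_j^+\}$, their number is in all cases $O(\sum_{a\le i,j\le b}W_{ij})$.

Call $j$ *outer* if there is no bridge in $[-H,j)$ or none in $(j,H]$. The nodes beyond the scales $\pm H$ form $O(1)$ cliques. Altogether,
$$d(u,v)\le C+C\sum_{(i,j)\text{ close}}W_{ij}+C\sum_{j\text{ outer}}(T_j^++T_j^-).$$
The first sum has expectation $O(\log n\log\xi)$. The second has expectation $O(\sum_jH_je^{-cH_j})=O(1)$. Markov's inequality gives the second assertion.

*The conditioning event.* Consider the increasing event that no close pair $(i,j)$ has both $F_i^-$ and $F_j^+$. It fails with probability at most $\sum_{i,j}Ce^{-c|i-j|}/(H_iH_j)\le C/H_0$, with $C$ independent of $H_0$. We choose $H_0$ so that this is at most $1/2$. On this event, one side is covered between any two consecutive bridges, so all edges $e_j$ lie in one component.

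Since $2^{-H}\asymp m$, (7) shows that with probability at least $c$ the scales $-H$ and $H$ are bridges whose edges can be chosen to contain a neighbor of $u$ and of $v$, respectively. This event is also increasing, and FKG gives the first assertion. ∎

**Lemma 17.** *A.a.s. $d(u,v)\ge c\log n\log\xi$. For fixed $\nu<\nu_c$, a.a.s. $d(u,v)=\infty$.*

*Proof.* Adding nodes only shortens distances, so we may use $\Pi$ with the larger intensity. By (7), a.a.s. all neighbors of $u$ have $|x|<n^{-1/2}$ and all neighbors of $v$ have $|x|>n^{1/2}$. Apply Lemma 8 to the scales in between. A.a.s. it selects at least $c\log n$ of them. Condition on the tall nodes.

Call a selected scale $j$ a *gate* if all non-tall nodes with level within $D$ of $[j,j+1]$ have weight at most $1/10$. This event is decreasing and has probability at least $c$. By (1), an edge that touches a gate lies within $2I_j^+$ or within $2I_j^-$. So every path from $u$ to $v$ crosses $I_j^+$ or $I_j^-$ inside its window, using only non-tall nodes.

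Let $S_j^\pm$ be the largest number of non-overlapping tiles in $I_j^\pm$ that are free in the graph of non-tall nodes. Put $G_j=\min\{S_j^+,S_j^-\}$ if $j$ is a gate, and $G_j=0$ otherwise. The $G_j$ are independent, and $d(u,v)\ge\sum_jG_j$.

Each $S_j^\pm$ stochastically dominates the variable $S$ of Lemma 14 with $L=2$, for any integer $1\le t\le\lceil1/\varepsilon\rceil$. That lemma gives $\mathbb ES\le Ct$, $\mathbb ES^2\ge ct^3$ and $\mathbb ES^3\le Ct^5$. For a small constant $a$ we thus have $\mathbb E[S^2;S>at^2]\ge ct^3$, and Hölder's inequality yields $\Pr[S>at^2]\ge c/t$. By FKG,
$$\Pr[G_j\ge s]\ge c/s\qquad\text{for }1\le s\le s_0:=\big\lceil\min\{a\varepsilon^{-2},\sqrt{\log n}\}\big\rceil .$$
So $\min\{G_j,s_0\}$ has mean at least $c\log\xi$, and variance at most $s_0$ times its mean. Chebyshev's inequality proves the first assertion.

For fixed $\nu<\nu_c$, Lemma 9(b) and FKG show that each selected scale is, independently and with probability bounded away from zero, a gate with an uncovered point on both sides. One such scale separates $u$ from $v$. ∎

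*Proof of Theorem 2.* Lemma 16 with $\eta=1/2$ shows that two random nodes are connected with probability at least some $c_1>0$. Now take $\eta$ small and then $K$ large. By Lemmas 16 and 17, the probability that $d(u,v)$ is finite and outside the stated range is then an arbitrarily small multiple of $c_1$. Lemma 3 transfers this to the hyperbolic random graph. ∎

It remains to identify $\nu_c$. By the theorem of [9] quoted in the introduction, the probability that two random nodes are connected tends to zero below their threshold and to a positive limit above it. By Lemmas 16 and 17, the value at which $\gamma=1$ separates the same two behaviors. So the two values coincide.

## 7 Conclusion

We have determined the order of the diameter of hyperbolic random graphs at $\beta=3$, uniformly across the emergence of the giant component. At the critical point, a broadcast from a worst-case node needs $\Omega(\log^3n)$ rounds to reach its whole component, although typical pairs are at distance of order $\log n\log\log n$.

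Several questions remain. We have not shown that the critical diameter divided by $\log^3n$ converges, or that the largest component attains this order. Our proofs also rely on Lemma 4, so they do not extend directly to positive temperature or to higher dimensions.
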